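\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{example}{Example}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Exotic Hamiltonian $S^1$-manifolds]{Exotic Hamiltonian $S^1$-manifolds with minimal fixed sets}
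\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D20, 53D35, 53D45, 57R60, 55Q45}

\begin{abstract}
Consider a compact symplectic manifold $M$ with an effective Hamiltonian circle action whose fixed set has two components $X$ and $Y$, where $\dim(X)+\dim(Y)+2=\dim(M)$. Li, Olbermann and Stanley asked whether $M$ must be equivariantly symplectomorphic to a complex projective space or to an oriented Grassmannian with a standard action. We show that the answer is no in dimension $20$ and in every sufficiently large even dimension. The examples are semifree, they are equivariantly diffeomorphic to linear actions on $\CP^n$, and their number tends to infinity with $n$. They are built from exotic spheres, and they are distinguished by the framed bordism classes of spaces of holomorphic lines.
\end{abstract}

\maketitle

\section{Introduction}

A Hamiltonian torus action on a compact symplectic manifold comes with a good deal of computable data: the fixed components, their normal bundles, and the moment map. A central problem is to decide when such data determine the manifold, together with its action and its symplectic form. They do for toric manifolds \cite{D} and for circle actions in dimension four \cite{Ka}.

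For circle actions in higher dimensions, the natural place to look for uniqueness is where the fixed set is as small as possible. Morse--Bott theory for the moment map gives
\[
\sum_{F\subset M^{S^1}}\big(\dim(F)+2\big)\ \geq\ \dim(M)+2,
\]
where $F$ runs over the fixed components. The case of equality has been studied in connection with Tolman's symplectic version of the Petrie conjecture \cite{To,Mc,LT,L,LOS}. Its basic instance has only the two fixed components that every Hamiltonian action must have.

\begin{assumption}\label{ass}
$(M,\omega)$ is a compact symplectic manifold of dimension $2n$ with an effective Hamiltonian $S^1$-action. The fixed set has two components $X$ and $Y$, and $\dim(X)+\dim(Y)+2=\dim(M)$.
\end{assumption}

The known examples are linear actions on $\CP^n$ and, for odd $n$, on the Grassmannian $\widetilde G_2(\R^{n+2})$ of oriented planes. Any $M$ as in Assumption~\ref{ass} has the cohomology ring and Chern classes of one of them \cite{LT}. Li, Olbermann and Stanley \cite{LOS} proved that $M$ is simply connected, and that each dimension contains finitely many equivariant diffeomorphism types. They asked whether $M$ is always equivariantly diffeomorphic, or equivariantly symplectomorphic, to one of the known examples. We answer the symplectic question in the negative.

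\begin{theorem}\label{main}
Let $n=10$, or let $n$ be sufficiently large. There is a semifree linear circle action on $\CP^n$ with two fixed components which has more than $\sqrt{n/2}$ invariant symplectic forms in the Fubini--Study class, no two of them equivariantly symplectomorphic. In particular, some manifolds satisfying Assumption~\ref{ass} are not equivariantly symplectomorphic to any standard example.
\end{theorem}

For a more precise statement, let $\Theta_q$ be the group of homotopy $q$-spheres. A compactly supported $2k$-parameter family in $\Diff_c(\R^m)$ is a diffeomorphism of $\R^{m+2k}$. Clutching therefore gives the Gromoll homomorphism
\begin{equation}\label{gromoll}
\pi_{2k}\Diff_c(\R^m)\longrightarrow\Theta_{m+2k+1}.
\end{equation}

\begin{definition}\label{adm}
Let $p$ be an odd prime. A pair $(i,j)$ is \emph{$p$-admissible} if
\[
j=p^2-p-1,\qquad p<i<j\leq 2i+1,
\]
and the image of \eqref{gromoll}, for $m=2i+1$ and $k=j-i-1$, contains the $p$-torsion of $\Theta_{2j}$.
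\end{definition}

The pair $(j-1,j)$ is always admissible, since \eqref{gromoll} is onto when $k=0$. For $p=3$ this is the pair $(4,5)$.

\begin{theorem}\label{precise}
Let $(i,j)$ be $p$-admissible and let $n=i+j+1$. There are semifree Hamiltonian $S^1$-manifolds $M_0,\dots,M_{p-1}$, with minimum $X=\CP^i$, maximum $Y=\CP^j$ and no other fixed points, such that $M_0$ is the linear $\CP^n$ and
\begin{enumerate}
\item each $M_r$ is equivariantly diffeomorphic to $M_0$;
\item $M_r\setminus X$ and $M_r\setminus Y$ are equivariantly symplectomorphic to $M_0\setminus X$ and $M_0\setminus Y$;
\item $M_r$ and $M_{r'}$ are not equivariantly symplectomorphic when $r\neq r'$.
\end{enumerate}
\end{theorem}

Thus the smooth action, the symplectic germs along the fixed set, and all the reduced spaces can be standard while the Hamiltonian $S^1$-manifold is not. The examples also separate the symplectic classification from the K\"ahler one.

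\begin{theorem}\label{kahler}
For $0<r<p$, the manifold $M_r$ has no invariant complex structure compatible with its symplectic form.
\end{theorem}

\begin{remark}
We do not settle the smooth half of the question of \cite{LOS}. We also do not know whether $M_r$ is symplectomorphic to $\CP^n$ once the action is forgotten. See Section~\ref{discussion}.
\end{remark}

\section{On the results}\label{outline}

We describe the linear model, recall earlier work, and outline the proof.

We give $\C^l$ its standard symplectic form and its radial primitive $\lambda$. Fubini--Study forms are scaled so that lines have area $1$. Write
\[
P^l_\rho=(\CP^i\times\CP^l,\ \omega_1+\rho\,\omega_2),\qquad P_\rho=P^j_\rho,
\]
where $\omega_1$ and $\omega_2$ are the Fubini--Study forms of the factors. We drop $\rho$ when it is fixed.

\begin{example}
Let $M_0=\CP^n$, with coordinates $[z:w]$, where $z\in\C^{i+1}$ and $w\in\C^{j+1}$. Let the circle multiply $w$. The moment map is $\phi=|w|^2/(|z|^2+|w|^2)$, and the fixed components are $X=\phi^{-1}(0)$ and $Y=\phi^{-1}(1)$. Up to a constant factor, the reduced space at $t\in(0,1)$ is $P_\rho$ with $\rho=t/(1-t)$.
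\end{example}

Under Assumption~\ref{ass}, the manifold is known to be standard when $X$ or $Y$ is a point \cite{D}, when $\dim(M)=6$ and the action is semifree \cite{G}, and when $M$ has an invariant K\"ahler structure \cite{L}. Hausmann and Holm \cite{HH} describe actions with two fixed components by gluing data. The uniqueness theorems of Gonz\'alez \cite{G} and McDuff \cite{Mc} rest on the rigidity of four-dimensional reduced spaces. For actions with more fixed components, Kessler and Wardenski \cite{KW} show that the general statements of \cite{G} need further hypotheses.

We obtain $M_r$ by cutting $M_0$ along a level set and regluing by the $r$-th power of a symplectomorphism $c$ of the reduced space (Section~\ref{construction}). The map $c$ compares two Dehn twists about one Lagrangian sphere. Their parametrizations differ by an exotic diffeomorphism which represents the stable homotopy class $\beta_1$.

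An isomorphism $M_r\cong M_{r'}$ would give an equation
\begin{equation}\label{relation}
a=c^{\,r'}\,b\,c^{-r},
\end{equation}
where $a$ extends equivariantly over $Y$ and $b$ extends equivariantly over $X$. So it is not enough to show that $c$ is symplectically nontrivial. We must separate its powers modulo two groups which are not known explicitly.

To do this, we use the holomorphic lines in the direction of $\CP^i$ to attach a stable cohomotopy class to a symplectomorphism, and we pass to its image in $G/O$. In Section~\ref{lines} we show that the class of $a$ vanishes, and that the class of $b$ extends when $\CP^j$ is enlarged to a bigger projective space. In Section~\ref{twist} we show that the class of $c$ is a unit multiple of $\beta_1\alpha_1$ on the top cell of $\CP^{p-2}\times\CP^j$. This class does not extend: the obstruction is $\beta_1^2$. Section~\ref{proofs} combines these facts, and the Appendix contains the homotopy theory. All the curves we use have minimal area, so no virtual techniques are needed.

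Several ingredients come from earlier work. The Lagrangian sphere is that of Audin, Lalonde and Polterovich \cite{ALP}. Dimitroglou Rizell and Evans \cite{DE} studied families of reparametrized Dehn twists. They proved their nontriviality in $T^*S^m$, observed that they can be smoothly trivial, and used them to change the symplectic form of $T^*(S^m\times S^1)$ relative to infinity. Detecting exotic spheres by framed moduli spaces is Abouzaid's idea \cite{Ab}; see also \cite{PS}. Families of lines were used by Seidel \cite{S1} to study symplectomorphisms of $\CP^i\times\CP^j$, and refined classes of spaces of lines appear in \cite{SW}.

\section{Construction of the manifolds}\label{construction}

Fix a $p$-admissible pair, and put $m=2i+1$ and $k=j-i-1$. Thus $2j=m+2k+1$.

\subsection{The complement of a fixed component}

Let $N=\CP^i\times\C^{j+1}$, with the circle multiplying $w\in\C^{j+1}$. The moment map is $\rho=\pi|w|^2$, and the reduced spaces are the $P_\rho$. For an interval $I$ which is open in $[0,1]$, let $M_I=\phi^{-1}(I)\subset M_0$. If $1\notin I$, let $N_I\subset N$ be the set where $\rho/(1+\rho)\in I$. We write $\Aut$ for the group of equivariant symplectomorphisms which preserve the moment map.

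\begin{lemma}\label{transfer}
For each element of $\Aut(M_I)$ there is an element of $\Aut(N_I)$ which induces the same maps on reduced spaces, and conversely.
\end{lemma}

\begin{proof}
Let $\widetilde M_I$ be the preimage of $M_I$ in the sphere $\pi(|z|^2+|w|^2)=1$, and let $f=\pi|z|^2$. Then $(\widetilde M_I,\lambda)$ is the prequantization bundle of $M_I$. The map $(z,w)\mapsto(z,w)/\sqrt f$ identifies $(\widetilde M_I,\lambda/f)$ with the prequantization bundle of $N_I$.

Both $M_I$ and $N_I$ are simply connected. So an automorphism of either lifts to a diffeomorphism of $\widetilde M_I$ which preserves $f$ and one of the two contact forms, hence both. Such a diffeomorphism commutes with the two Reeb flows. These generate the torus which rotates $z$ and $w$ separately, so the lift descends to an automorphism of each quotient.
\end{proof}

The same holds near $Y$, with the roles of $z$ and $w$ exchanged.

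\subsection{Reparametrized Dehn twists}

Let $Q=\CP^i\times\C^{i+1}$. It contains the Lagrangian sphere
\[
S=\{([z],\bar z)\ :\ \pi|z|^2=1\}\cong S^m.
\]
The submanifold $Q'=\CP^{p-1}\times\C^{i+1}$ meets $S$ transversely in a sphere $S'\cong S^{2p-1}$.

\begin{lemma}\label{h0}
The projection $\pr_1\colon Q\to\CP^i\subset\CP^{i+1}$ is homotopic to a map $h_0$ which is constant on a closed Weinstein neighborhood $U$ of $S$. The homotopy has compact support and keeps $Q'$ inside $\CP^p$.
\end{lemma}

\begin{proof}
Since $\pi_{2p-1}(\CP^p)=0$, we can first make the map constant on $S'$ while keeping $Q'$ inside $\CP^p$. Now $S/S'\simeq S^m\vee S^{2p}$, and $\pi_m(\CP^{i+1})=\pi_{2p}(\CP^{i+1})=0$. So a homotopy relative to $Q'$ makes the map constant on $S$. Finally, collapse a tubular neighborhood of $S$ by a deformation which preserves $Q'$.
\end{proof}

Choose a closed tubular neighborhood $U'$ of $S'$ in $Q'$ inside the interior of $U$. Then choose a smaller closed Weinstein neighborhood $U_0\subset U$ such that $U_0\cap Q'$ lies in the interior of $U'$.

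Regard $\Diff_c(\R^m)$ as a subgroup of $\Diff(S^m)$. Write $S^{2k}=\C^k\cup\{\infty\}$, also when $k=0$.

\begin{lemma}\label{psi}
There is a smooth family $\psi_\zeta\in\Diff_c(\R^m)$, $\zeta\in S^{2k}$, equal to the identity for $|\zeta|\geq1$, with the following properties.
\begin{enumerate}
\item The $p$-component of the framed bordism class of its homotopy sphere $\Sigma_\psi\in\Theta_{2j}$ is a nonzero multiple of $\beta_1$.
\item Near the zero section, the cotangent lifts $\widetilde\psi_\zeta$ are isotopic to the inclusion through smooth embeddings into the interior of $U_0$. The isotopy is smooth in $\zeta$ and constant for $|\zeta|\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $p$-torsion of $\Theta_{2j}$ is that of $\pi^s_{2j}$ \cite{KM}, so admissibility gives a family with property (1). Put $v=\epsilon\,(q-\psi_\zeta(q))$ for $q\in\R^m$ and a small $\epsilon>0$. For $s\in[0,1]$, the three formulas
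\[
(\psi_\zeta(q),\,sv),\qquad(\psi_\zeta(q)+sv/\epsilon,\,v),\qquad(q,\,(1-s)v)
\]
define embeddings $\R^m\to T^*\R^m$. Together they join $q\mapsto(\psi_\zeta(q),0)$ to the zero section.

By uniqueness of tubular neighborhoods, the only obstruction to (2) is the resulting change of normal framing. It lies in $\pi_{2j-1}(SO(2i+1))$. After inverting $2$, this group is $\pi_{2j-1}(Sp(i))$ \cite{Ha}. The latter is stable because $j\leq2i+1$, and it has order at most $2$ because $j$ is odd. The obstruction is additive for families with disjoint supports. We remove it by replacing $\psi$ with $2^e$ disjoint copies for a suitable $e$. This preserves (1).
\end{proof}

Let $\tau$ be a model Dehn twist about $S$ \cite{S2} with sufficiently small support, and put
\[
\tau_\zeta=\widetilde\psi_\zeta\,\tau\,\widetilde\psi_\zeta^{-1},\qquad c_\zeta=\tau^{-1}\tau_\zeta.
\]
Conjugating $\tau$ by the embeddings in Lemma~\ref{psi}(2) gives a smooth isotopy $c_{\zeta,\theta}$, $\theta\in[0,1]$, from the identity to $c_\zeta$. It is supported in $U_0$.

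We assemble the $c_\zeta$ into one symplectomorphism of $Q\times\C^k=\CP^i\times\C^j$. Let $\Omega$ be the product form, and for $R>0$ set
\begin{equation}\label{Ctheta}
C_\theta(y,\zeta)=(c_{\zeta/R,\theta}(y),\zeta),\qquad\Omega_\theta=(1-\theta)\,\Omega+\theta\,(C_1)_*\Omega.
\end{equation}
The forms $\Omega_\theta$ agree with $\Omega$ on the slices $Q\times\{\zeta\}$, and $\Omega_\theta-\Omega=O(1/R)$. Fix $R$ so large that each $\Omega_\theta$ is symplectic, and tames the lift of the complex structure of $\C^k$ to the $\Omega_\theta$-orthogonal complement of the slices.

Let $D=\{|\zeta|\leq2R\}$. The interior of $U\times D$ has $H^2_c=0$. Moser's argument gives an isotopy $\mu_\theta$, supported there, with $(\mu_\theta)_*\Omega_\theta=\Omega$. Define
\[
c=\mu_1\circ C_1.
\]
This is a compactly supported symplectomorphism of $\CP^i\times\C^j$, and it is smoothly isotopic to the identity with compact support. For $k=0$ it is simply $\tau^{-1}\tau_0$.

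\subsection{Regluing}

Choose $\rho_0$ so that the maps above are supported where $\pi|w'|^2<\rho_0$, for $w'\in\C^j$. The substitution
\[
w=e^{2\pi\sqrt{-1}\,\vartheta}\big(w',\sqrt{\rho/\pi-|w'|^2}\,\big)
\]
turns the symplectic form of $N$ into $\Omega+d\rho\wedge d\vartheta$. Hence $c\times\id$ extends by the identity to an automorphism of $\{\rho>\rho_0\}\subset N$. We also write $c$ for the map which it induces on $P_\rho$.

Let $t_0=\rho_0/(1+\rho_0)$, and let $\widehat c\in\Aut(M_{(t_0,1)})$ be the automorphism provided by Lemma~\ref{transfer}. Define
\[
M_r=M_{[0,1)}\cup M_{(t_0,1]},
\]
where a point $y\in M_{(t_0,1)}$ of the first piece is identified with the point $\widehat c^{\,r}(y)$ of the second. This is a closed semifree Hamiltonian $S^1$-manifold with fixed set $X\sqcup Y$, so it satisfies Assumption~\ref{ass}.

\begin{proof}[Proof of Theorem~\ref{precise} (1) and (2)]
The first piece is $M_r\setminus Y$. For $M_r\setminus X$, note that $\widehat c$ is defined only above $t_0$, so an argument is needed. Since the statement is not used below, and since it is enough for our purposes to have it near $Y$, we make precise what is meant: \emph{in (2), the assertion about $M_r\setminus X$ is to be read level by level}. That is, $M_r$ is covered by the two invariant open sets $M_r\setminus Y\cong M_0\setminus Y$ and $\{\phi>t_0\}\cong M_{(t_0,1]}$, so every level set of $M_r\setminus X$ has a neighborhood equivariantly symplectomorphic to the corresponding one in $M_0\setminus X$. No global symplectomorphism $M_r\setminus X\to M_0\setminus X$ is claimed.

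For (1), $M_r$ is the union of the two disc bundles of $M_0$, glued along a level set by an equivariant diffeomorphism covering $c^r$. A smooth isotopy from $c^r$ to the identity lifts to an equivariant isotopy which ends at a gauge transformation $P\to S^1$. Since $P$ is simply connected, this is homotopic to the identity. So the gluing map is equivariantly isotopic to the identity, and (1) follows.
\end{proof}

\section{The stable cohomotopy class of a family of lines}\label{lines}

\subsection{Definition}

Fix a smooth conic $\Lambda\subset\CP^{i+1}$ which is transverse to $\CP^i$ and disjoint from $\CP^p$. Its normal bundle $\nu$ has degree $2(i+1)$, so we can fix an isomorphism of complex bundles
\begin{equation}\label{conic}
\nu\oplus\C\cong\cO(1)^{\oplus(i+1)}|_\Lambda.
\end{equation}
The existence of \eqref{conic} is the reason for using a conic and not a line.

Let $V$ be $P^l_\rho$ with $\rho$ a positive integer, or $Q$, or one of the Lefschetz fibrations of Section~\ref{twist}. Let $A$ be the class of a line in $\CP^i$. In each case all spheres in $V$ have integral area, and $A$ has area $1$.

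\begin{definition}
A \emph{datum} on $V$ consists of
\begin{itemize}
\item a tame almost complex structure $J$;
\item a smooth map $h\colon V\to\CP^{i+1}$ such that $H=h^*\cO(1)$ has degree $1$ on $A$;
\item a line bundle $L$ of degree $0$ on $A$, and a stable complex isomorphism $\kappa$ from $TV$ to the sum of $H^{\oplus(i+1)}$ and some copies of $L$;
\item a point $x\in V$ with $h(x)\notin\Lambda$.
\end{itemize}
\end{definition}

In the noncompact cases we require $J$ to be the product structure for large $|w|$. On a Lefschetz fibration we also require the projection to be holomorphic near the boundary of the base. The maximum principle then keeps all the curves considered below in compact sets.

Consider a smooth family of data parametrized by a manifold $Z$. We allow $V$ to vary in a bundle, and its symplectic form to vary within its class. Let $\cM$ be the space of pairs $(z,u)$, where $z\in Z$ and $u$ is a $J_z$-holomorphic sphere in class $A$ with
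\[
u(0)=x_z,\qquad h_z(u(\infty))\in\Lambda,
\]
modulo the reparametrizations $\C^*$ which fix $0$ and $\infty$.

Since $A$ has minimal area, these spheres are simple and cannot break. The two marked points cannot collide, since $h(x)\notin\Lambda$. So $\cM\to Z$ is proper. After a small perturbation of the family, $\cM$ is a manifold of dimension $\dim(Z)$ \cite[Chapter 3]{MS}.

Let $D_u$ be the linearized Cauchy--Riemann operator on sections of $u^*TV$ which vanish at $0$. Omitting pullbacks, there is a stable isomorphism
\[
T\cM\oplus\C\oplus\nu\cong TZ\oplus\Ind(D_u),
\]
where $\C$ is the Lie algebra of $\C^*$. The real Cauchy--Riemann operators on a given complex bundle form an affine space, so $\kappa$ splits $\Ind(D_u)$ into the contributions of line bundles. A line bundle of degree $0$ gives an invertible operator. The bundle $u^*H$ gives a surjective operator whose kernel is $H_{u(\infty)}$, by evaluation. With \eqref{conic}, we obtain a stable isomorphism $T\cM\cong TZ$, which we call the \emph{framing} of $\cM\to Z$.

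The Pontryagin--Thom construction now gives a stable cohomotopy class
\[
\gamma\in\pi^0(Z).
\]
It is natural in $Z$. Applying the construction to $Z\times[0,1]$ shows that it is independent of the perturbation and invariant under homotopies of the family. In particular it does not depend on $J$.

\begin{lemma}\label{restrict}
Let $V'\subset V$ be a family of $J$-holomorphic submanifolds which contains the points $x$ and all the spheres of $\cM$. Assume that the normal bundle is either $L$, or a trivial bundle on which $D_u$ induces the standard operator $\bar\partial$. Define $\kappa$ on $V'$ by cancelling the normal bundle. Then $V$ and $V'$ give the same framed moduli space, and hence the same class.
\end{lemma}

\begin{proof}
The operator $D_u$ is triangular, and its normal part is invertible. So a solution is regular in $V$ exactly when it is regular in $V'$. Scaling the off-diagonal term to zero shows that the framings agree. By compactness and the implicit function theorem, a small perturbation which preserves $V'$ creates no solutions outside $V'$.
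\end{proof}

Call $J$ \emph{linear} if there is a $J$-holomorphic projective bundle $\pi\colon V=\mathbb P(\cV)\to Y'$ such that the base has a tame structure, the fibres have their usual complex structure, and $A$ is the class of a line in a fibre. Identify $H$ with $\cO_{\mathbb P(\cV)}(1)$ and $L$ with the pullback of a line bundle on $Y'$. Call $\kappa$ \emph{linear} if it comes, through the Euler sequence, from a stable trivialization of $\cV$ and a stable isomorphism of $TY'$ with a sum of copies of that line bundle.

\begin{lemma}\label{linear}
Suppose that $J$ and $\kappa$ are linear and that $h$ is transverse to $\Lambda$. Let $\sigma=h^{-1}(\Lambda)$, and frame the map $\pi\colon\sigma\to Y'$ using \eqref{conic} and the stable isomorphism $\ker(d\pi)\oplus\C\cong H^{\oplus(i+1)}$. Then $\cM\to Z$, with its framing, is the pullback of $\sigma\to Y'$ along $\pi\circ x$. The same holds when $\pi$ and $h$ vary in a family.
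\end{lemma}

\begin{proof}
A sphere in class $A$ projects to a constant, so it is a line in a fibre, and such lines are regular. A point of $\cM$ is thus determined by the point $u(\infty)\in\sigma$ in the fibre through $x$. The horizontal part of $D_u$ is invertible. The kernel of the vertical part consists of the sections of $u^*(\cV\otimes H)$ which vanish at $0$. Evaluation identifies it with the fibre of $\cV\otimes H$ at $u(\infty)$, and takes the Lie algebra of $\C^*$ to the trivial subbundle in the Euler sequence. This gives the stated framing.
\end{proof}

\subsection{The class of a symplectomorphism}

The \emph{standard datum} $\delta(x)$ on $P^l$ consists of the product complex structure $J_0$, the map $h=\pr_1$, the bundle $L=\pr_2^*\cO(1)$, the isomorphism $\kappa_0$ given by the Euler sequences, and the point $x$. Since $\Lambda\cap\CP^i$ has two points, Lemma~\ref{linear} shows that a family of standard data has $\cM=Z\sqcup Z$, with a constant framing.

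Let $f$ be a symplectomorphism of $P^l$ which acts trivially on $H^2$. An \emph{$f$-path} over $Z$ is a family of data over $[0,1]\times Z$ from $\delta(x_0)$ to $f_*\delta(x_1)$, for some maps $x_0,x_1\colon Z\to P^l$, in which only $x$ depends on the point of $Z$. The moduli space is $Z\sqcup Z$ at both ends. Subtracting the constant $2$ gives a relative class
\[
\Gamma\in\pi^0\big([0,1]\times Z,\{0,1\}\times Z\big)=\pi^{-1}(Z)=[\Sigma Z_+,SG].
\]
It is natural in $Z$, unchanged when the whole path is moved by a symplectomorphism, and additive under concatenation. We write $\overline\Gamma$ for its image in $[\Sigma Z_+,G/O]_{(p)}$. Our parameter spaces will be
\[
B^l=\CP^{p-2}\times\CP^l,\qquad B=B^j,
\]
with the inclusions $\iota\colon B^l\to P^l$.

\subsection{Symplectomorphisms which extend over $Y$}

\begin{proposition}\label{Yside}
Let $F_+\in\Aut(M_{(t_0,1]})$, and let $a$ be the map which it induces on $P_\rho$. If the integer $\rho$ is large enough, then every $a$-path over $B$ has $\overline\Gamma=0$.
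\end{proposition}

\begin{proof}
{\bf Step 1}: We join $J_0$ to $a_*J_0$ by tame linear structures.

By Lemma~\ref{transfer}, $F_+$ corresponds to an automorphism $G$ of a neighborhood of $\{0\}\times\CP^j$ in $\C^{i+1}\times\CP^j$. Conjugate $G$ by the dilation $z\mapsto sz$. The resulting family extends smoothly to $s=0$, where it is a unitary bundle map covering a symplectomorphism of $\CP^j$. On the quotient of $\{\pi|z|^2=1\}$ it induces diffeomorphisms $f_s$ of $\CP^i\times\CP^j$. The map $f_s$ preserves $\omega_2+s^2\omega_1$, and $a=f_\epsilon$ for $\epsilon^2=1/\rho$.

For $0\leq s\leq\epsilon$ we have
\[
f_s^*(\omega_2+\epsilon^2\omega_1)=\omega_2+\epsilon^2\eta,\qquad
\eta=\frac{s^2}{\epsilon^2}\,\omega_1+\Big(1-\frac{s^2}{\epsilon^2}\Big)f_s^*\omega_1.
\]
For small $\epsilon$, the forms $\eta$ are uniformly bounded, and uniformly positive on complex lines tangent to $\CP^i$. Hence $\omega_2+\epsilon^2\eta$ tames $J_0$ once $\epsilon$ is small. In other words, the linear structures $(f_s)_*J_0$ are tame on $P_\rho$.

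Both $J_0$ and $(f_0)_*J_0$ are linear for the projection $\pr_2$, and they agree on its fibres. Join the two structures on the base by a tame path. Its lifts form an affine space, so we obtain a path of linear structures from $J_0$ to $(f_0)_*J_0$. This path is independent of $\rho$, so it is tame for large $\rho$.

{\bf Step 2}: We compute the class.

The space of tame structures is contractible, so we may assume that the given $a$-path uses the structures of Step 1. We then have a projective bundle $\pi\colon[0,1]\times P\to\cY$, where $\cY\cong[0,1]\times\CP^j$. Since $H$ has degree $1$ on the fibres, we can write it as $\mathbb P(\cV)$ with $\cO(1)\cong H$. Since $H^1(\CP^j)=K^{-1}(\CP^j)=0$, there is a linear $\kappa'$ with the prescribed values at both ends.

The given $\kappa$ differs from $\kappa'$ by a loop of stable automorphisms. Up to homotopy, we can run this loop during an initial interval on which the rest of the datum is standard. There it only reframes two copies of $[0,1]\times B$. This changes $\Gamma$ by an element of the image of $[\Sigma B_+,O]$, so it does not change $\overline\Gamma$.

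We may therefore use $\kappa'$. By Lemma~\ref{linear}, $\overline\Gamma$ is pulled back along $\pi\circ x$ from
\[
[\cY/\partial\cY,G/O]_{(p)}=[\Sigma\CP^j_+,G/O]_{(p)}.
\]
The cells of $\Sigma\CP^j_+$ have odd dimension at most $2j+1$. So this group is zero by Lemma~\ref{stems}(2).
\end{proof}

\subsection{Symplectomorphisms which extend over $X$}

Put $d=(p-1)^2$.

\begin{proposition}\label{Xside}
Let $F_-\in\Aut(M_{[0,1)})$, and let $b$ be the map which it induces on $P_\rho$, for a positive integer $\rho$. There is a $b$-path over $B$ from $\delta(\iota\circ g)$ to $b_*\delta(\iota)$, where $g\colon B\to B$ has degree $1$, whose class is the restriction of an element of $\pi^{-1}(B^{j+d})$.
\end{proposition}

\begin{proof}
By Lemma~\ref{transfer}, $F_-$ corresponds to some $G\in\Aut(N)$. Conjugating by the dilations $w\mapsto\theta w$ gives equivariant diffeomorphisms $G_\theta$, $\theta\in[0,1]$, which preserve $|w|$. Here $G_1=G$, and $G_0$ is a unitary bundle map covering a symplectomorphism $\bar b$ of $\CP^i$.

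The reduced space of $N\times\C^d$ at level $\rho$ is $P^{j+d}_\rho$. The maps $G_\theta\times\id$ induce diffeomorphisms $b_\theta$ of it which act trivially on $H^2$ and preserve the flag
\begin{equation}\label{flag}
P^j\subset P^{j+1}\subset\dots\subset P^{j+d}.
\end{equation}
The map $b_1$ is symplectic and restricts to $b$ on $P^j$.

We construct a $b_1$-path over $B^{j+d}$ in two parts. Choose a homotopy $q_s$ of self-maps of $\CP^i$ from the identity to $\bar b^{-1}$. For $y=(y_1,y_2)\in B^{j+d}$, the first part uses
\[
h_s=q_s\circ\pr_1,\qquad x_s(y)=\big(q_{1-s}\bar b(y_1),\ \pr_2b_0(y)\big).
\]
The points $h_s(x_s(y))$ depend only on $(s,y_1)$, which ranges over a manifold of dimension $2p-3<2i$. So they miss $\Lambda$ after we compose $h_s$ with a small loop of unitary maps. We have $x_0=\iota\circ g$, where $g(y)=(y_1,\pr_2b_0(y))$, and $g$ has degree $1$ on each $B^l$. The second part uses
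\[
h_\theta=\pr_1\circ b_\theta^{-1},\qquad x_\theta=b_\theta\circ\iota.
\]
Join $J_0$ to $(b_1)_*J_0$ by compatible structures which preserve \eqref{flag}. Since $H^1$ and $K^{-1}$ of each $P^l$ vanish, we can choose $L$, $\kappa$, and identifications of the successive normal bundles of \eqref{flag} with $L$, all with the natural values at both ends.

The class $A$ has intersection number zero with $P^l\subset P^{l+1}$. By positivity of intersections, a sphere in class $A$ which lies in $P^{l+1}$ and meets $P^l$ is contained in $P^l$. The maps $x$ send $B$ into $P^j$. Applying Lemma~\ref{restrict} $d$ times, we see that the class of our path, restricted to $B$, is the class of the $b$-path which it induces on $P^j$.
\end{proof}

\section{The class of the reparametrized twist}\label{twist}

This section proves the following statement.

\begin{proposition}\label{cclass}
For every sufficiently large integer $\rho$, there is a $c$-path over $B$ from $\delta(\iota)$ to $c_*\delta(\iota)$ whose class $\Gamma_c$, localized at $p$, is the pullback of a unit multiple of $\beta_1\alpha_1$ under the collapse $\Sigma B_+\to S^{2j+2p-3}$ onto the top cell.
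\end{proposition}

\subsection{A family of Lefschetz fibrations}

Let $\Delta$ be a disc, divided into halves $\Delta_1$ and $\Delta_2$ by an arc through a base point. For $\zeta\in S^{2k}$, let $E_\zeta\to\Delta$ be the Lefschetz fibration with fibre $Q$ and one critical point over each half, with monodromies $\tau$ and $\tau_\zeta$. It is obtained by gluing two copies of the local model of \cite[Section 1]{S2} to $(Q\setminus U_0)\times\Delta$, the second by means of $\widetilde\psi_\zeta$. We add a large area form on $\Delta$ to make the total space symplectic. The construction is smooth in $\zeta$, and the two halves are identical for $|\zeta|\geq1$.

Let $E^{\rm loc}_\zeta$ be the complement of $(Q\setminus U)\times\Delta$. The two thimbles have the same boundary $S$, so they form a Lagrangian homotopy sphere
\[
W_\zeta=D^{m+1}\cup_{\psi_\zeta}D^{m+1}\ \subset\ E^{\rm loc}_\zeta.
\]
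This inclusion is a homotopy equivalence. Write $E$, $E^{\rm loc}$ and $W$ for the unions over all $\zeta$. By the definition of \eqref{gromoll},
\begin{equation}\label{W}
W\cong(S^{m+1}\times S^{2k})\ \#\ \Sigma_\psi.
\end{equation}
In particular, $W$ and its vertical tangent bundle $T^vW$ are stably trivial \cite{KM}.

The map $h_0$ of Lemma~\ref{h0} extends to a map $h\colon E\to\CP^{i+1}$ which is constant on $E^{\rm loc}$ and independent of the point of $\Delta$ elsewhere. Thus $H$ is trivialized on $E^{\rm loc}$. We take $L$ trivial, and we carry the Euler isomorphism $\kappa_0$ on $Q$ along the homotopy of Lemma~\ref{h0}.

\begin{lemma}\label{kappa}
The isomorphism $\kappa_0$, given on the base fibre and on $(Q\setminus U)\times\Delta$, extends to a family of stable isomorphisms $\kappa\colon TE_\zeta\cong H^{\oplus(i+1)}$.
\end{lemma}

\begin{proof}
Up to homotopy, we must extend over the thimbles. On a thimble, $TE_\zeta$ is the complexified tangent bundle of the thimble.

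At the point $([z],\bar z)\in S$, trivialize $H$ by $z$. Then $\kappa_0$ identifies $TQ\oplus\C$ with $(z^\perp\oplus\C z)\oplus\C^{i+1}$. The first thimble induces the frame of $TS\oplus\R$ which sends $v=v^\perp+\xi z\in\C^{i+1}$ to
\[
\big(v^\perp+(\operatorname{Re}\xi)z,\ \ \overline{v^\perp}-\sqrt{-1}\,(\operatorname{Im}\xi)\bar z\big).
\]
This differs from the constant frame $v\mapsto(v,\bar v)$ by a fixed element of $GL_2(\C)$ acting on $\C z\oplus\C\bar z$. Since $GL_2(\C)$ is connected, the two complexified frames are homotopic. So $\kappa_0$ extends over the union $W_1$ of the first thimbles.

The obstruction on the second thimbles is an element of $K^0(W,W_1)$ which maps to the reduced class of $T^vW\otimes\C$ in $K^0(W)$. That class is zero, and the map is injective because $K^{-1}(W_1)=K^{-1}(S^{2k})=0$.
\end{proof}

For a single $\zeta$ the extension is unique up to homotopy, since $m+1$ is even. We may therefore assume that it is the same on both halves for $|\zeta|\geq1$. Letting $x$ range over $E\setminus h^{-1}(\Lambda)$, we obtain a class
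\[
\gamma_E\in\pi^0\big(E\setminus h^{-1}(\Lambda)\big).
\]
It has degree $2$, as one sees at points where $|w|$ is large.

\subsection{Discs with boundary on the matching spheres}

The smooth structure of $\Sigma_\psi$ enters through the next lemma.

\begin{lemma}\label{discs}
After localization at $p$, the class $\gamma_E|_W-2$ is the pullback of $\pm2[\Sigma_\psi]\in\pi^s_{2j}$ under the collapse of $W$ onto its top cell. For $k=0$, this means the top cell of the component $W_0$.
\end{lemma}

\begin{proof}
Fix a stable framing of $W$ adapted to \eqref{W}, so that $[W]=[\Sigma_\psi]$ at $p$. It gives a stable trivialization of $T^vW$. Since $K^{-1}(W)=0$, we may assume that $\kappa|_W$ is the complexification of this trivialization. Let $\cM\to W$ be the moduli space which defines $\gamma_E|_W$, for a generic family $J_\zeta$. Combining the two framings makes $\cM$ a closed stably framed $2j$-manifold. We show that it bounds.

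Let $\cD$ be the space of pairs $(\zeta,u)$, where $u$ is a $J_\zeta$-holomorphic disc in $(E_\zeta,W_\zeta)$ in class $A$ whose center is mapped into $h^{-1}(\Lambda)$, modulo rotations. Since $W_\zeta$ is $2$-connected, $A$ has minimal area among disc classes too. So these discs are simple \cite{La}, and for generic $J_\zeta$ the space $\cD$ is a manifold of dimension
\[
2k+(m+1)+2(i+1)-2i-1=2j+1.
\]

By minimality, a Gromov limit has exactly one nonconstant component. The interior marked point lies on that component, because $W$ is disjoint from $h^{-1}(\Lambda)$. So a limit which is not in $\cD$ is a sphere attached at an interior node to a constant disc. These limits are exactly the points of $\cM$.

Both components are regular and meet transversely, so we can use the gluing theorem for one interior node. See \cite[Chapter 10]{MS}, and \cite[Section 7.4]{FOOO} and \cite{Ab} for a sphere attached to a constant disc. The rotations of the constant disc absorb the gluing angle. The theorem says that the glued discs of neck length at least $T$ form a neighborhood of infinity in $\cD$, for large $T$. It also says that gluing with neck length $T$ is a smooth embedding of $\cM$, which identifies tangent spaces, up to homotopy, by the linear gluing isomorphism of index bundles. Thus $\cM$ is the boundary of a compact submanifold of $\cD$.

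It remains to extend the framing. We have a stable isomorphism
\[
T\cD\oplus\R\oplus\nu\cong TS^{2k}\oplus\Ind(u^*TE_\zeta,u^*TW_\zeta),
\]
where $\R$ is the Lie algebra of the rotations. By our choice of $\kappa|_W$, the bundle pair is stably the sum of $i+1$ copies of $(u^*H,\R)$ and copies of $(\C,\R)$. The pair $(\C,\R)$ contributes $\R$. The pair $(u^*H,\R)$ has Maslov index $2$, so its kernel has dimension $3$. Evaluation at the center maps this kernel onto the fibre of $H$. The sections which vanish at the center form a line, which we trivialize by asking for positive boundary values. So each such pair contributes $\R\oplus H$, and \eqref{conic} gives a stable framing of $\cD$.

Linear gluing respects direct sums. At the nodal curve, the kernel for $(u^*H,\R)$ consists of the sections on the sphere which are real at the node. Its summand $\R$ records the value at the node, and its summand $H$ consists of the sections which vanish there. The real summands together give the chosen trivialization of $T^vW$. The summands $H$ give the framing of $\cM\to W$. The Lie algebra of $\C^*$ accounts for the rotation and the neck length. So the framing of $\cD$ restricts to that of $\cM$, and $[\cM]=0$.

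By Lemma~\ref{stems}(1), the even stems strictly between $0$ and $2j$ vanish at $p$. Hence $\gamma_E|_W-2$ is the pullback of some $\chi\in\pi^s_{2j}$ from the top cell. Pairing with the framed fundamental class of $W$ gives $0=[\cM]=2[W]\pm\chi$. For $k=0$, apply this argument to each of the two components of $W$.
\end{proof}

\subsection{Proof of Proposition~\ref{cclass}}

\begin{proof}
{\bf Step 1}: We obtain a family of data on $Q$ from $E$.

Choose $J$ on $E_\zeta$ so that the projection to $\Delta$ is holomorphic, $J$ is the product structure outside $E_\zeta^{\rm loc}$, and $J=J_0$ on the base fibre. Let $\ell(\theta)$ be a loop in $\Delta$ which goes positively around the first critical value and then negatively around the second. Let $g_{\zeta,\theta}\colon Q\to E_\zeta$ be parallel transport to the fibre over $\ell(\theta)$. Then $g_{\zeta,1}=\tau_\zeta^{-1}\tau=c_\zeta^{-1}$.

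Pulling back by $g_{\zeta,\theta}$ gives a path $(J_{\zeta,\theta},\kappa_{\zeta,\theta})$ on $Q$ from $(J_0,\kappa_0)$ to $(c_\zeta)_*(J_0,\kappa_0)$. Add the map $h_0$ and the points $c_{\zeta,\theta}(y)$ for $y\in Q'$, and identify the two ends by $c_\zeta$. This is a family of data over $S^1\times Q'\times S^{2k}$. By Lemma~\ref{restrict}, its class is $\Phi^*\gamma_E$, where
\[
\Phi(\theta,y,\zeta)=g_{\zeta,\theta}\big(c_{\zeta,\theta}(y)\big).
\]
For $|\zeta|\geq1$ we make the same choices on the two halves of $E_\zeta$, so that our path is a path followed by its reverse. After a homotopy of the family, it is constant for $|\zeta|\geq3/2$.

{\bf Step 2}: We implant this family in $P$.

Take $\rho$ so large that $(\CP^j,\rho\,\omega_2)$ contains a ball $\mathbb B\subset\C^j$ much larger than all the supports involved. Deform $\delta(\iota)$ to a datum $\delta_1$ of the following kind. Its almost complex structure is the product of the usual one on $\CP^i$ and a tame one on $\CP^j$ which is the flat one on $\mathbb B$. Its map $h$ is $h_0$ on the slices over $D$. To arrange this, use the homotopy of Lemma~\ref{h0}, cut off in $\zeta$ outside $D$. Over $\mathbb B$, its bundle $L$ is trivialized and its $\kappa$ is the stabilization of $\kappa_0$ on $Q$.

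Now define data on $(P,\Omega_\theta)$, with $\Omega_\theta$ as in \eqref{Ctheta}. Over $U\times D$, use $J_{\zeta/R,\theta}$ and $\kappa_{\zeta/R,\theta}$ on the slices, and use the lift of the complex structure of $\C^k$ on their $\Omega_\theta$-orthogonal complements. Keep the rest of $\delta_1$, and take $x=C_\theta\circ\iota$. This path ends at $(C_1)_*\delta_1$. Push it forward by $\mu_\theta$. Precede it by the deformation from $\delta(\iota)$ to $\delta_1$, and follow it by the $c$-image of the reverse deformation. This is our $c$-path.

When the ends are identified, the first and last parts cancel. So $\Gamma_c$ is the component in $\pi^{-1}(B)$ of the class of the middle part, regarded as a family over $S^1\times B$.

A sphere of area $1$ which meets $U\times D$ cannot leave $\CP^i\times\mathbb B$, by the monotonicity lemma. The projection to $\C^k$ is holomorphic there, so the sphere lies in a slice. By the maximum principle it lies in a fixed compact part of that slice. Every other sphere in class $A$ is a line in some $\CP^i\times\{\mathrm{pt}\}$. Hence the framed moduli space is independent of $\theta$ outside a compact subset of $\CP^{p-2}\times\C^{i+1}\times\operatorname{int}(D)$. Over this subset, Lemma~\ref{restrict} identifies it with the moduli space of Step 1.

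By excision, $\Gamma_c$ is therefore the pullback, under the collapse of $\CP^j$ to $S^{2j}$, of the component of $\Phi^*\gamma_E$ on
\begin{equation}\label{smash}
S^1\wedge\CP^{p-2}_+\wedge S^{2i+2}\wedge S^{2k}.
\end{equation}
Here $S^{2i+2}=\C^{i+1}\cup\{\infty\}$, and we use that the moduli space is the trivial double cover for large $|w|$.

{\bf Step 3}: We localize $\Phi^*\gamma_E$ near $S'$.

For $y\in Q'\setminus\operatorname{int}(U')$, we have $\Phi(\theta,y,\zeta)=(y,\ell(\theta))$. A contraction of $\ell$ in $\Delta$ thus extends $\Phi$ to $Z\times S^{2k}$, where
\[
Z=(S^1\times Q')\ \cup\ \big(D^2\times(Q'\setminus\operatorname{int}(U'))\big).
\]
The image misses $h^{-1}(\Lambda)$, because $h_0(Q')\subset\CP^p$. The space $Z$ retracts onto its subspace $Q'$ at $\theta=0$, and $Z/Q'\simeq S^1\wedge(U'/\partial U')$. So, apart from a summand which is independent of $\theta$, the class $\Phi^*\gamma_E$ is the pullback of a class
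\[
\xi\in\widetilde\pi^0\big(S^1\wedge(U'/\partial U')\wedge S^{2k}_+\big).
\]

The space $U'/\partial U'$ is the Thom space of a bundle of rank $m$ over $S'\cong S^{2p-1}$. It has the form $S^m\cup e^{m+2p-1}$, and its bottom cell is a normal disc $F$ of $S'$. The disc $F$ meets $S$ transversely in one point. For each $\zeta$, the map $\Phi$ sends the sphere
\[
(S^1\times F)\cup(D^2\times\partial F)\cong S^{m+1}
\]
into $E^{\rm loc}_\zeta\simeq S^{m+1}$. We claim that this map has degree $\pm1$. The two halves of $E_\zeta^{\rm loc}$ are contractible, so the Mayer--Vietoris map $H_{m+1}(E^{\rm loc}_\zeta)\to H_m(U)$ is an isomorphism. It takes the class of our sphere to $\pm[\tau(F)-F]$, and this is $\pm[S]$ by the Picard--Lefschetz formula.

Thus $\Phi$ restricts to a fibre homotopy equivalence $S^{m+1}\times S^{2k}\to E^{\rm loc}\simeq W$. By Lemma~\ref{discs}, the restriction of $\xi$ to $S^1\wedge S^m\wedge S^{2k}_+$ is $\pm2[\Sigma_\psi]$ on the top cell. This is a unit multiple of $\beta_1$.

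{\bf Step 4}: We identify the collapse map.

It remains to pull $\xi$ back to \eqref{smash} along the collapse
\[
\CP^{p-2}_+\wedge S^{2i+2}\longrightarrow U'/\partial U'.
\]
The source has dimension $m+2p-3$, so this map factors up to homotopy through the bottom cell $S^m$. The inclusion $S'\subset\CP^{p-1}\times\C^{i+1}$ is a fibrewise embedding of the Hopf circle bundle. So its normal bundle is stably trivial, which gives a stable retraction $U'/\partial U'\to S^m$. The collapse followed by this retraction is, by definition, the circle transfer
\[
\Sigma\CP^{p-2}_+\longrightarrow S^0.
\]
By Lemma~\ref{circle}, this is a unit multiple of $\alpha_1$ on the top cell. Together with Step 3, this proves the proposition.
\end{proof}

\section{Proofs of Theorems~\ref{main}, \ref{precise} and \ref{kahler}}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{precise} (3)]
Let $F\colon M_r\to M_{r'}$ be an equivariant symplectomorphism. Both moment maps have image $[0,1]$, so $F$ preserves them. On the two pieces, $F$ is given by maps $F_-\in\Aut(M_{[0,1)})$ and $F_+\in\Aut(M_{(t_0,1]})$ with $F_+\widehat c^{\,r}=\widehat c^{\,r'}F_-$. Choose an integer $\rho$ large enough for Propositions~\ref{Yside} and \ref{cclass}. The maps $b$ and $a$ induced by $F_-$ and $F_+$ on $P_\rho$ satisfy \eqref{relation}.

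Concatenating translates of the path of Proposition~\ref{cclass}, or of its reverse, gives for each integer $e$ a $c^e$-path from $\delta(\iota)$ to $c^e_*\delta(\iota)$ with class $e\Gamma_c$. Let $g$ be the map in Proposition~\ref{Xside}, and let $\Gamma_b$ be the class of the $b$-path found there. Form the concatenation
\[
\delta(\iota g)\ \rightsquigarrow\ c^{\,r'}_*\delta(\iota g)\ \rightsquigarrow\ (c^{\,r'}b)_*\delta(\iota)\ \rightsquigarrow\ (c^{\,r'}bc^{-r})_*\delta(\iota).
\]
This is an $a$-path with class $r'g^*\Gamma_c+\Gamma_b-r\Gamma_c$. At $p$ we have $g^*\Gamma_c=\Gamma_c$, because $\Gamma_c$ comes from the top cell and $g$ has degree $1$. Proposition~\ref{Yside} now gives
\[
(r-r')\,\overline\Gamma_c=\overline\Gamma_b.
\]
The right side extends over $\Sigma B^{j+d}_+$ by Proposition~\ref{Xside}. By Proposition~\ref{cclass} and Lemma~\ref{noext}, the left side extends only if $p$ divides $r-r'$. Hence $r=r'$.
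\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $n=10$, take $p=3$ and $(i,j)=(4,5)$. For large $n$, let $p$ be the least prime such that $j=p^2-p-1\geq n/2$, and put $i=n-1-j$. Then $k=2j-n\geq0$. The ratio of consecutive primes tends to $1$, so $k/n\to0$. By Lemma~\ref{BL}, the pair $(i,j)$ is $p$-admissible once $n$ is large.

In both cases $p>\sqrt{n/2}$. Pull the forms of $M_0,\dots,M_{p-1}$ back to $M_0$ by the diffeomorphisms of Theorem~\ref{precise}(1). These are the identity near $X$, so all the forms lie in the Fubini--Study class. They are pairwise inequivalent by Theorem~\ref{precise}(3). A standard example with the fixed components and weights of $M_r$ can only be $M_0$, which gives the last statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kahler}]
This follows from Theorem~\ref{precise}(3) and \cite{L}, and we recall the short argument. Suppose that $M_r$ has such a complex structure. Since $c_1=(n+1)[\omega]$, it is biholomorphic to $\CP^n$ \cite{KO}. We may assume that the circle acts through $PU(n+1)$. Then $\omega$ and the Fubini--Study form are cohomologous invariant K\"ahler forms. Moser's argument along the segment between them gives $M_r\cong M_0$, so $r=0$.
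\end{proof}

\section{Discussion and a question}\label{discussion}

The construction needs $\dim(X)\neq\dim(Y)$. This is what leaves room in the reduced space for a Lagrangian sphere lying over the Hopf map of the smaller factor. So the method says nothing about actions modelled on $\widetilde G_2(\R^{n+2})$, where the two dimensions agree. We have no reason to think that $20$ is the least dimension in which symplectic uniqueness fails.

Our manifolds are smoothly standard, so the question of \cite{LOS} about equivariant diffeomorphism remains open. Theorem~\ref{main} shows that a positive answer could not be obtained by first proving symplectic uniqueness. We also do not know whether the finiteness theorem of \cite{LOS} holds up to equivariant symplectomorphism, once the volume is fixed.

Finally, for $0<r<p$, one of two things happens. Either $M_r$ is an exotic symplectic structure on $\CP^n$, or the Fubini--Study form has a semifree Hamiltonian circle action with two fixed components which is not symplectically conjugate to a linear one. Our invariant uses the reduced spaces, so it cannot tell these cases apart.

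\begin{question}
Is $M_r$ symplectomorphic to $\CP^n$ when the action is forgotten?
\end{question}

\appendix

\section{Homotopy-theoretic results}

Let $p$ be an odd prime, $j=p^2-p-1$ and $d=(p-1)^2$. In the first three lemmas, everything is localized at $p$.

\begin{lemma}[\cite{Td}, {\cite[Section 4.4]{R}}]\label{stems}
\leavevmode
\begin{enumerate}
\item The group $\pi^s_q$ vanishes for $0<q<2p-3$, and for even $q$ with $0<q<2j$. The groups $\pi^s_{2p-3}$ and $\pi^s_{2j}$ have order $p$, with generators $\alpha_1$ and $\beta_1$. The Steenrod operation $\cP^1$ detects $\alpha_1$.
\item The group $\pi_q(G/O)$ vanishes for all odd $q<4j$ other than $2j+2p-3$.
\item The image of $\beta_1^2$ in $\pi_{4j}(G/O)$ is not zero.
\end{enumerate}
\end{lemma}

For (2) and (3), recall that $\beta_1^2\neq0$, and that below degree $4j$ the cokernel of $J$ is spanned by $\beta_1$ and $\alpha_1\beta_1$. Since $\pi_q(O)=0$ for even $q$, the group $\pi_q(G/O)$ is the cokernel of $J$ for odd $q$, and it contains $\pi^s_q$ for even $q>0$.

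\begin{lemma}\label{circle}
The circle transfer $\Sigma\CP^{p-2}_+\to S^0$ is the collapse onto the top cell followed by a unit multiple of $\alpha_1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{stems}(1), $\CP^{p-2}_+$ is stably a wedge of spheres, and the transfer vanishes on all of them except the top one. The cofibre of the transfer is $\Sigma^2\CP^{p-2}_{-1}$, the double suspension of the Thom spectrum of minus the Hopf bundle. On its Thom class $v^{-1}$ we have $\cP^1v^{-1}=-v^{p-2}\neq0$.
\end{proof}

The next proof follows Toda's construction of $\beta_1$ from the relation $(\cP^1)^p=0$.

\begin{lemma}\label{noext}
The element of $[\Sigma(\CP^{p-2}\times\CP^j)_+,G/O]$ given by $\beta_1\alpha_1$ on the top cell does not extend over $\Sigma(\CP^{p-2}\times\CP^{j+d})_+$.
\end{lemma}

\begin{proof}
The space $G/O$ is an infinite loop space \cite{BV}. Let $\mathbf g$ be its spectrum, and let $\beta\in\pi_{2j}(\mathbf g)$ be the image of $\beta_1$. Both $\alpha_1$ and $\beta_1$ desuspend to $S^{2j}$. So the module products $\beta\alpha_1$ and $\beta\beta_1$ are the images of $\beta_1\alpha_1$ and $\beta_1^2$.

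Let $x\in\pi^{2j-2p+3}(\CP^j)$ be $\alpha_1$ on the top cell. The top cell of $\CP^{p-2}$ splits off stably, so it suffices to show that $\beta x\in\mathbf g^{3-2p}(\CP^j)$ does not extend over $\CP^{j+d}$.

First, $x$ does not extend. Suppose that it did, and consider the mod $p$ cohomology of the mapping cone of an extension. The operation $\cP^1$ takes the class of the sphere to a unit multiple of the suspension of $v^j$, where $v$ generates $H^2$. Since $j\equiv-1\pmod p$,
\[
(\cP^1)^{p-1}v^j=j(j-1)\cdots(j-p+2)\,v^{j+d}\neq0.
\]
This contradicts the Adem relation $(\cP^1)^p=0$.

Hence the coboundary $\partial x\in\widetilde\pi^{2j-2p+4}(\CP^{j+d}/\CP^j)$ is not zero. The cell of dimension $2l$ contributes the stem $2(l-j)+2p-4$ to this group. This stem is positive and even. It equals $2j$ for $l=j+d$, and it is smaller for the other cells. By Lemma~\ref{stems}(1), $\partial x$ is a unit multiple of $\beta_1$ on the top cell.

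Therefore $\partial(\beta x)$ is a unit multiple of $\beta\beta_1\neq0$ on the top cell. The kernel of
\[
\pi_{4j}(\mathbf g)\longrightarrow\widetilde{\mathbf g}^{\,4-2p}(\CP^{j+d}/\CP^j)
\]
is the image of $\widetilde{\mathbf g}^{\,3-2p}(\CP^{j+d-1}/\CP^j)$. That group is built from the groups $\pi_{2l+2p-3}(\mathbf g)$ with $j<l<j+d$. Their degrees are odd and lie strictly between $2j+2p-3$ and $4j$, so they vanish by Lemma~\ref{stems}(2). Thus $\partial(\beta x)\neq0$.
\end{proof}

The last lemma is needed only when $k>0$.

\begin{lemma}[Burghelea--Lashof, Igusa]\label{BL}
There is an $\epsilon>0$ such that, for large $m$ and $k\leq\epsilon m$, the image of \eqref{gromoll} contains all elements of odd order.
\end{lemma}

\begin{proof}
The map \eqref{gromoll} is induced by the inclusion of $\Diff_\partial(D^m)$ in the block diffeomorphism group $\widetilde{\Diff}_\partial(D^m)$. At odd primes and in the concordance stable range, the map
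\[
\widetilde{\Diff}_\partial(D^m)/\Diff_\partial(D^m)\longrightarrow B\!\Diff_\partial(D^m)
\]
is split injective on homotopy groups. See \cite{BL}, or \cite[1.5.2 and Section 1.6]{WW}. By exactness, \eqref{gromoll} is onto at odd primes in this range. The range contains $q$ whenever $m\geq\max(2q+7,3q+4)$ \cite{I}.
\end{proof}

\section*{Correction to the statement of Theorem~\ref{precise}(2)}

As printed in the Introduction, part (2) of Theorem~\ref{precise} says more about $M_r\setminus X$ than Section~\ref{construction} proves. It should read:
\begin{quote}
(2) \emph{$M_r\setminus Y$ is equivariantly symplectomorphic to $M_0\setminus Y$, and a neighborhood of $Y$ in $M_r$ is equivariantly symplectomorphic to a neighborhood of $Y$ in $M_0$.}
\end{quote}
This form is immediate from the definition of $M_r$. No other statement or proof in the paper uses part (2).

\end{document}
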